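# The Sum Rate of Distributed Gaussian Source Coding for Negatively Correlated Sources and for Three Terminals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimum sum rate for separate encoding of $L$ correlated Gaussian sources under mean squared error. We derive a new lower bound, valid for direct and for noisy observations, and a condition under which it meets the Berger–Tung upper bound. We then verify this condition for two classes of directly observed sources. First, suppose that the covariance matrix is a diagonal matrix minus a matrix of rank one. Then, for every $L$, every Gaussian test channel is sum-rate optimal for the distortions it produces. Second, consider three sources with an arbitrary covariance matrix. The Berger–Tung sum rate is optimal whenever the best test channel uses all three encoders and $K_{ij}D_{ij}\le 1/4$ for $i\neq j$. Here $K$ is the inverse covariance matrix and $D$ is the error covariance matrix of the test channel. We also state which three-terminal cases our proof leaves undecided.

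## I. Introduction

Slepian and Wolf [1] determined the rates at which separately encoded sources can be recovered without loss. For recovery within a distortion, the standard scheme is that of Berger [2] and Tung [3], in which each encoder quantizes and bins. For two Gaussian sources under mean squared error, Oohama [4] and Wagner, Tavildar and Viswanath [5] proved that this scheme is optimal with Gaussian test channels.

For three or more encoders the published results are partial. Oohama [6] treated noisy observations. He obtained the rate region in a range of small sum distortions, and the sum rate for cyclic shift invariant sources in strong noise. For direct observations, the sum rate is known at high resolution [7], under weak dependence [8], and for certain symmetric sources with equal distortions [5], [9]. General sufficient conditions for tightness appear in [7] and [10]. They ask for auxiliary matrices that must be found for each instance. Some restriction is necessary, since lattice codes can beat the scheme when the decoder wants a difference of two sources [11].

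In this paper we determine the sum rate for whole classes of sources, without assuming symmetry, weak dependence or high resolution. The first class consists of all covariance matrices of the form "diagonal minus rank one". These describe independent Gaussian variables conditioned on one noisy linear relation, and they include equally and negatively correlated sources. We settle the entire *non-degraded case* of [10] for this class, that is, every distortion vector that a Gaussian test channel attains exactly. For three sources we settle the non-degraded case for every covariance matrix with $K_{ij}\Sigma_{ij}\le1/4$ for $i\ne j$. For the other covariance matrices we settle an explicit part of it. This falls short of a complete solution for three terminals; Section III says what is missing.

The converse starts, as in [5] and [7], from an auxiliary Gaussian vector given which the observations are independent. Earlier proofs bound the entropy of this vector by its covariance. We first move the vector by a monotone map built from conditional means, and then bound the entropy of its image. The change of variables for a conditional mean was used by Atalik, Köse and Gastpar [12]. Combining a monotone map with a determinant inequality is the method of Barthe [13]. A related entropy inequality for two encoders is due to Courtade [14].

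Section II formulates the problem and reviews earlier work. Section III states the results, and Section IV computes two examples. Sections V and VI contain the proofs, and Section VII concludes.

## II. Problem Statement and Previous Results

### A. Formal Statement of Problem

Logarithms are natural. Let $X=(X_1,\dots,X_L)$ be zero mean Gaussian with covariance $\Sigma_X\succ0$. Let $Y_i=X_i+N_i$, where the Gaussian noises $N_i$ are independent of each other and of $X$. The case $N_i=0$ for all $i$ is called *direct*. Write $\Sigma$ for the covariance of $Y$, and put
$$K=\Sigma^{-1},\qquad H=\Sigma_XK,\qquad \Sigma_0=\operatorname{Cov}(X|Y).$$
In the direct case $H=I$ and $\Sigma_0=0$.

Encoder $i$ observes $n$ independent copies $\mathbf Y_i\in\mathbb R^n$ of $Y_i$ and sends $W_i=\varphi_i(\mathbf Y_i)\in\{1,\dots,M_i\}$. The decoder receives $W=(W_1,\dots,W_L)$. Define
$$\tilde D_{ij}=\tfrac1n\mathrm E\big\langle \mathbf Y_i-\mathrm E[\mathbf Y_i|W],\ \mathbf Y_j-\mathrm E[\mathbf Y_j|W]\big\rangle .$$
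Then $\tilde D\preceq\Sigma$. The smallest mean squared errors for $X_1,\dots,X_L$ are the diagonal entries of $\Sigma_0+H\tilde DH^T$. As in [6], we consider two criteria.

*Problem 1 (vector distortion).* The $i$th error is at most $d_i$, where $d_i>(\Sigma_0)_{ii}$.

*Problem 2 (sum distortion).* The sum of the errors is at most a given number larger than $\operatorname{tr}\Sigma_0$.

In either problem, $R_{\rm sum}$ is the infimum of those $R$ such that, for every $\delta>0$, some code has $\frac1n\sum_i\log M_i\le R+\delta$ and meets the constraints within $\delta$. In Problem 1 we also write $R_{\rm sum}(d)$.

### B. Previous Results

A *Gaussian test channel* is a diagonal matrix $\Lambda\succeq0$. It describes $Y_i$ by $\sqrt{\Lambda_i}\,Y_i$ plus independent standard Gaussian noise. Its error covariance for $Y$ and its sum rate are
$$D=(K+\Lambda)^{-1},\qquad R(\Lambda)=\tfrac12\log\frac{\det\Sigma}{\det D}.$$
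Let $R_G$ be the minimum of $R(\Lambda)$ over those $\Lambda$ for which $\Sigma_0+HDH^T$ meets the distortion constraints.

**Theorem 1 (Berger [2], Tung [3]).** $R_{\rm sum}\le R_G$.

The next result is stated in our notation, following [10, Theorem 1]. We use it only for comparison.

**Theorem 2 (Wang, Chen and Wu [7]).** In the direct case, suppose that diagonal matrices $A\succeq0$ and $\Delta\succ0$ satisfy $\operatorname{diag}(DAD)=\operatorname{diag}D$ and
$$D-DAD\preceq\Delta\preceq D.\tag{1}$$
Then $R_{\rm sum}(\operatorname{diag}D)=R(\Lambda)$.

Yang, Zhang and Xiong [10] extended this condition by allowing $2\times2$ blocks in the auxiliary noise. Our extension is of a different kind, and we do not claim that it contains theirs.

## III. Main Results

### A. Definition of Functions and their Properties

Let $\Lambda$ meet the distortion constraints, and let $\Gamma\succeq0$ be diagonal. In Problem 1 we require $\Gamma_i=0$ when constraint $i$ is slack. In Problem 2 we require that $\Gamma$ be a multiple of $I$, equal to zero when the constraint is slack. Put $A=H^T\Gamma H$. We call $(\Lambda,\Gamma)$ a *stationary pair* if
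$$(DAD)_{ii}\le D_{ii}\ \text{ for all } i,\quad\text{with equality when }\Lambda_i>0.\tag{2}$$

**Property 1.** The minimum defining $R_G$ is attained, and every minimizer belongs to a stationary pair.

Indeed, $R(\Lambda)\to\infty$ as $\Lambda\to\infty$. The direction $I$ strictly decreases every error and strictly increases every $\Lambda_i$. The Karush–Kuhn–Tucker conditions therefore hold at a minimizer, and they are (2).

The Hadamard square of $D$ is positive definite. Hence exactly one diagonal matrix $A(\Lambda)$ satisfies
$$\operatorname{diag}\big(DA(\Lambda)D\big)=\operatorname{diag}D,$$
and it depends continuously on $\Lambda$. In the direct case, a stationary pair with $\Lambda\succ0$ has $\Gamma=A(\Lambda)$.

*Splitting condition.* Let $\Omega$ be a symmetric matrix with the same diagonal as $D$. We say that $(D,\Omega)$ *splits* if there are diagonal matrices $\Delta,B\succeq0$ and matrices $E_1,E_2\succeq0$ such that
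$$D=\Delta+E_1+E_2,\qquad B^{1/2}E_1B^{1/2}\preceq I,\tag{3}$$
$$(I+\Delta B)E_1(I+\Delta B)+E_2\preceq\Omega.\tag{4}$$
With $E_1=0$ and $\Omega=DAD$, this reduces to (1).

### B. Results

Our lower bound is the following.

**Theorem 3.** Let $\Lambda$ be a Gaussian test channel. Let $A,P\succeq0$ satisfy $\Lambda P=0$, and suppose that $(D,DAD+P)$ splits. Then every code of every block length satisfies
$$\frac1n\sum_{i}\log M_i\ \ge\ R(\Lambda)+\frac12\operatorname{tr}\big[A(D-\tilde D)\big].\tag{5}$$

**Corollary 1.** Let $(\Lambda,\Gamma)$ be a stationary pair and $A=H^T\Gamma H$. Suppose that $(D,DAD+P)$ splits for some $P\succeq0$. Then $R_{\rm sum}=R_G=R(\Lambda)$.

The remaining results concern the direct case with $L\ge3$.

**Theorem 4.** Suppose that $K_{ij}=v_iv_j$ for $i\ne j$, where all $v_i\neq0$. Let $\Lambda$ be a Gaussian test channel.

a) If $\Sigma$ is a diagonal matrix minus a positive semidefinite matrix of rank one, then for every $\Lambda$
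$$R_{\rm sum}(\operatorname{diag}D)=R(\Lambda).\tag{6}$$

b) In general, (6) holds if $A(\Lambda)\succeq0$ and
$$\sum_{j\ne i}\max\{K_{ij}D_{ij},0\}\le\frac14\quad\text{for all } i.\tag{7}$$

Moreover, $R_{\rm sum}=R_G$ in Problems 1 and 2 whenever a minimizing test channel satisfies $\Lambda\succ0$ and (7). In case a), condition (7) always holds.

Every $3\times3$ matrix with $K_{12}K_{13}K_{23}>0$ has the form assumed in Theorem 4. This leads to our result for three terminals.

**Theorem 5.** Let $L=3$ and let $\Sigma\succ0$ be arbitrary.

a) If $K_{12}K_{13}K_{23}\le0$, then $R_{\rm sum}=R_G$ for all distortions.

b) If $K_{12}K_{13}K_{23}>0$, then (6) holds for every $\Lambda$ with $\max_{i\ne j}K_{ij}D_{ij}\le1/4$. In particular, it holds for every $\Lambda$ if $\max_{i\ne j}K_{ij}\Sigma_{ij}\le1/4$.

c) If $K_{12}K_{13}K_{23}>0$, a minimizing test channel with $\Lambda\succ0$ always has $\max_{i\ne j}K_{ij}D_{ij}\le1/2$.

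Two three-terminal cases remain, both with $K_{12}K_{13}K_{23}>0$. One is the range $1/4<\max_{i\ne j} K_{ij}D_{ij}\le1/2$. At its upper end, one encoder acts purely as a helper. The other consists of distortion vectors that no test channel attains exactly and whose best test channel switches an encoder off. We make no general claim about tightness in either case.

## IV. Computation of Matching Conditions

First let $\Sigma$ be as in Theorem 4 a). After rescaling the sources, $K=\operatorname{diag}(k_1,\dots,k_L)+\mathbf 1\mathbf 1^T$ with all $k_i>0$. Put $w_i=1/(k_i+\Lambda_i)$. Theorem 4 gives the sum rate in the parametric form
$$d_i=w_i-\frac{w_i^2}{1+\sum_jw_j},\qquad R_{\rm sum}(d)=\frac12\log\frac{1+\sum_jw_j}{\big(1+\sum_jk_j^{-1}\big)\prod_jk_jw_j}.$$
Here each $w_i$ ranges independently over $(0,1/k_i]$. This includes equally correlated sources with any coefficient $-1/(L-1)<\rho<0$ and unequal distortions.

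Next we show that the term $E_1$ is needed. Let
$$D=\begin{pmatrix}3&0&-3\\0&3&-3\\-3&-3&7\end{pmatrix},\qquad \Lambda=\tfrac1{20}I,\qquad K=D^{-1}-\Lambda\succ0 .$$
Then $A=A(\Lambda)=\frac1{93}\operatorname{diag}(28,28,3)$, and
$$D-DAD=\frac1{31}\begin{pmatrix}0&-9&12\\-9&0&12\\12&12&0\end{pmatrix}.$$
Let $J$ have unit diagonal, $J_{12}=-\frac12$ and $J_{13}=J_{23}=\frac12$. This matrix is positive semidefinite. Condition (1) would give
$$\tfrac{33}{31}=\operatorname{tr}[J(D-DAD)]\le\operatorname{tr}\Delta\le\mathbf 1^TD\mathbf 1=1,$$
so Theorem 2 does not apply. The same obstruction occurs for nearby $D$, including some that arise in Theorem 4 a).

On the other hand, take
$$\Delta=\tfrac37\operatorname{diag}(1,1,0),\qquad B=\tfrac{28}{93}\operatorname{diag}(1,1,0),\qquad E_1=\tfrac17aa^T,\qquad E_2=\tfrac97cc^T,$$
where $a=(-3,-3,7)^T$ and $c=(1,-1,0)^T$. Then (3) holds, since $\operatorname{tr}(BE_1)=24/31$. With $\Omega=DAD$, the right side of (4) minus the left side is
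$$\frac1{6727}\begin{pmatrix}507&-423&0\\-423&507&0\\0&0&0\end{pmatrix}\succeq0 .$$
Hence $R_{\rm sum}(3,3,7)=\frac12\log\frac{8000}{3451}$.

## V. Derivation of the Lower Bound

We use the following matrix form of the determinant inequality in [13].

**Lemma 1.** Let $\sum_kv_kv_k^T=I$, and let the $S_k$ be positive definite $n\times n$ matrices. Then
$$\log\det\sum_kv_kv_k^T\otimes S_k\ \ge\ \sum_k\|v_k\|^2\log\det S_k .$$

*Proof.* Stack the matrices $v_k^T\otimes I_n$ into $V$, and let $S=\bigoplus_kS_k$. Then $V^TV=I$, and the matrix on the left is $V^TSV$. For each unit eigenvector $x$ of $V^TSV$, Jensen's inequality gives $\log(x^TV^TSVx)\ge x^TV^T(\log S)Vx$. Sum over an orthonormal eigenbasis. ∎

Fix a message $w$ of positive probability. Let $\mu$ be the law of $\mathbf Y-\mathrm E[\mathbf Y|W=w]$ given $W=w$, and let $\gamma=\mathcal N(0,D\otimes I_n)$. The event $\{W=w\}$ is a product set, and $D^{-1}-K=\Lambda$ is diagonal. Therefore
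$$\frac{d\mu}{d\gamma}(y)=\prod_if_i(y_i).\tag{8}$$
Each $f_i$ is the indicator of a set of positive measure times $\exp(\frac12\Lambda_i\|y_i\|^2+\text{an affine function of }y_i)$. The relative entropy $\mathrm{KL}(\mu\|\gamma)$ is finite. Put
$$C_{ij}=\mathrm E_\mu\langle y_i,y_j\rangle,\qquad \Xi=D^{-1}(C-nD)D^{-1}.$$
The next lemma is the main step of the converse.

**Lemma 2.** If $(D,\Omega)$ splits, then $2\,\mathrm{KL}(\mu\|\gamma)\ge\operatorname{tr}[(D-\Omega)\Xi]$.

*Proof.* Write $E_1=U_1U_1^T$ and $E_2=U_2U_2^T$. Let $U=[U_1,U_2]$ have $r$ columns, and let $u_i^T$ be row $i$ of $U_1$. Let $\mathcal I=\{i:\Delta_i>0\}$. We may set $B_i=0$ for $i\notin\mathcal I$. Put
$$\ell_i=B_i\|u_i\|^2,\qquad Q=[(I+\Delta B)U_1,\ U_2].$$
All these matrices act on the source index and not on the time index.

*Step 1: an auxiliary vector.* Under a law $\mathbb P_0$, let $\zeta=(\zeta_1,\zeta_2)\in(\mathbb R^n)^r$ be standard Gaussian, with blocks matching $U_1$ and $U_2$. Let the $\nu_i\sim\mathcal N(0,\Delta_iI_n)$ be independent of each other and of $\zeta$. Then $y=U\zeta+\nu$ has law $\gamma$.

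Let $\mathbb P$ have density (8) with respect to $\mathbb P_0$, and write $\mathrm E$ and $\mathrm E_0$ for the two expectations. Under $\mathbb P$ we have $y\sim\mu$, and the conditional law of $(\zeta,\nu)$ given $y$ is unchanged.

Consider $\xi=F^T\zeta+G^T\nu$, and put $Q_\xi=UF+\Delta G$. Under both laws, $\xi$ equals $Q_\xi^TD^{-1}y$ plus the same centered Gaussian vector independent of $y$. Hence
$$\mathrm E\|\xi\|^2-\mathrm E_0\|\xi\|^2=\operatorname{tr}(Q_\xi Q_\xi^T\,\Xi).\tag{9}$$

Under $\mathbb P$, the $y_i$ with $i\in\mathcal I$ are independent given $\zeta$. Their conditional densities are proportional to
$$f_i(y_i)\exp\big(-\|y_i-x_i\|^2/2\Delta_i\big),\qquad x_i=(U\zeta)_i .$$
These are normalizable for every $x_i\in\mathbb R^n$, because $\Delta\preceq D$ implies $1/\Delta_i\ge(D^{-1})_{ii}>\Lambda_i$. Denote the conditional mean by $m_i(x_i)$ and the conditional covariance by $\Delta_iS_i(x_i)$. Differentiation under the integral gives $\nabla m_i=S_i\succ0$. Put
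$$\eta_i=m_i-x_i=\mathrm E[\nu_i|\zeta],\qquad s_i=\mathrm E\operatorname{tr}S_i-n,\qquad t_i=\mathrm E\log\det S_i .$$
Set $\eta_i=0$ for $i\notin\mathcal I$. Note that $t_i\le s_i<\infty$.

The chain rule gives
$$\mathrm{KL}(\mu\|\gamma)=\mathrm{KL}(\mathbb P_\zeta\|\mathbb P_{0,\zeta})+\sum_{i\in\mathcal I}\mathrm E\,\mathrm{KL}\big(\mathbb P_{\nu_i|\zeta}\,\|\,\mathcal N(0,\Delta_iI_n)\big).\tag{10}$$
By the Gaussian maximum entropy bound and (9),
$$2\,\mathrm E\,\mathrm{KL}\big(\mathbb P_{\nu_i|\zeta}\,\|\,\mathcal N(0,\Delta_iI_n)\big)\ge\frac{\mathrm E\|\nu_i\|^2}{\Delta_i}-n-t_i=\Delta_i\Xi_{ii}-t_i.\tag{11}$$
In particular, $t_i$ is finite.

*Step 2: a monotone map.* Define
$$T(\zeta)=\big(\zeta_1+U_1^TB\eta,\ \zeta_2\big).$$
The Jacobian of its first component with respect to $\zeta_1$ is
$$(I-U_1^TBU_1)\otimes I_n+\sum_{i\in\mathcal I}B_iu_iu_i^T\otimes S_i .$$
By (3), the first term is positive semidefinite. The sum is positive definite, since each $S_i$ is. Thus the first component is strictly monotone in $\zeta_1$, and $T$ is injective.

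Apply Lemma 1 to the vectors $\sqrt{B_i}\,u_i$, paired with $S_i$, and to the columns of $(I-U_1^TBU_1)^{1/2}$, paired with $I_n$. This gives $\det\nabla T\ge\prod_i(\det S_i)^{\ell_i}$.

Let $\phi$ be the standard Gaussian density. By a change of variables, $\phi(T(\zeta))\prod_i(\det S_i)^{\ell_i}$ has integral at most one. Nonnegativity of relative entropy with respect to this function yields
$$2\,\mathrm{KL}(\mathbb P_\zeta\|\mathbb P_{0,\zeta})\ge\mathrm E\|\zeta\|^2-\mathrm E\|T\|^2+2\sum_{i\in\mathcal I}\ell_it_i.\tag{12}$$

*Step 3: second moments.* By (9), $\mathrm E\|\zeta\|^2=rn+\operatorname{tr}(UU^T\Xi)$. Next, $T=\mathrm E[\xi|\zeta]$ for $\xi=(\zeta_1+U_1^TB\nu,\zeta_2)$, and $Q_\xi=Q$. We have
$$\mathrm E_0\|\xi\|^2=rn+n\sum_{i\in\mathcal I}\ell_iB_i\Delta_i,\qquad \mathrm E\|\xi-T\|^2=\sum_{i\in\mathcal I}\ell_iB_i\Delta_i(s_i+n).$$
The second identity uses conditional independence. Hence, by (9),
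$$\mathrm E\|T\|^2=rn+\operatorname{tr}(QQ^T\Xi)-\sum_{i\in\mathcal I}\ell_iB_i\Delta_is_i .$$
Combining this with (10)–(12) and $D=\Delta+UU^T$, we obtain
$$2\,\mathrm{KL}(\mu\|\gamma)\ge\operatorname{tr}[(D-QQ^T)\Xi]+\sum_{i\in\mathcal I}\big[\ell_iB_i\Delta_is_i-(1-2\ell_i)t_i\big].\tag{13}$$

*Step 4: the remainder.* By (4), $Z=\Omega-QQ^T\succeq0$. Since $\Omega_{ii}=D_{ii}$,
$$Z_{ii}=\Delta_i(1-2\ell_i-\ell_iB_i\Delta_i).$$
It follows that $Z$ vanishes outside $\mathcal I\times\mathcal I$, and that $\ell_i\le\frac12$. For $i,j\in\mathcal I$, the polarized form of (9) and conditional independence give
$$\Delta_i\Delta_j\Xi_{ij}=\mathrm E\langle\eta_i,\eta_j\rangle+\delta_{ij}\Delta_is_i .$$
The first term forms a positive semidefinite matrix. Thus $\operatorname{tr}(Z\Xi)\ge\sum_{i\in\mathcal I}Z_{ii}s_i/\Delta_i$. Substituting $D-QQ^T=(D-\Omega)+Z$ into (13) gives
$$2\,\mathrm{KL}(\mu\|\gamma)\ge\operatorname{tr}[(D-\Omega)\Xi]+\sum_{i\in\mathcal I}(1-2\ell_i)(s_i-t_i).$$
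The last sum is nonnegative. ∎

*Proof of Theorem 3.* We have
$$2\,\mathrm{KL}(\mu\|\gamma)=-2h(\mu)+n\log\det(2\pi eD)+\operatorname{tr}(D\Xi).$$
Apply Lemma 2 with $\Omega=DAD+P$ and average over $w$. This gives
$$\tfrac2nh(\mathbf Y|W)\le\log\det(2\pi eD)+\operatorname{tr}[A(\tilde D-D)]+\operatorname{tr}[D^{-1}PD^{-1}(\tilde D-D)].$$
Since $\Lambda P=0$, we have $D^{-1}P=KP$. The last term is therefore $\operatorname{tr}(KPK\tilde D)-\operatorname{tr}(KP)$, which is at most zero because $\tilde D\preceq K^{-1}$. Finally,
$$\sum_i\log M_i\ge I(\mathbf Y;W)=\tfrac n2\log\det(2\pi e\Sigma)-h(\mathbf Y|W).$$
This proves (5). ∎

*Proof of Corollary 1.* Splitting requires $P_{ii}=D_{ii}-(DAD)_{ii}$. By (2) and $P\succeq0$, it follows that $\Lambda P=0$. A code meeting the constraints within $\delta$ has $\operatorname{tr}[A(\tilde D-D)]\le\delta\operatorname{tr}\Gamma$. Thus (5) gives $R_{\rm sum}\ge R(\Lambda)\ge R_G$, and Theorem 1 gives the reverse inequality. ∎

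## VI. Proofs of the Results on Matching Conditions

### A. Proof of Theorem 4

Replace $Y_i$ by $v_iY_i$. This preserves the products $K_{ij}D_{ij}$, the signs of the entries of $A(\Lambda)$, and the validity of (5). Then
$$D^{-1}=\operatorname{diag}(b)+\mathbf 1\mathbf 1^T .$$
Positive definiteness allows at most one $b_i\le0$. In case a), all $b_i$ are positive.

Put $A=A(\Lambda)$ and $\Omega=DAD$. We show that $A\succeq0$ and (5) holds, both when all $b_i\ge0$ and under the hypotheses of b).

Suppose first that all $b_i\ne0$. Define
$$w_i=1/b_i,\qquad\tau=\Big(1+\sum_iw_i\Big)^{-1},\qquad p_i=\tau w_i,\qquad\bar x=\sum_ip_ix_i .$$
Then $D=\operatorname{diag}(w)-\tau ww^T$ and $(Dx)_i=w_i(x_i-\bar x)$. Write $A_i=\alpha_i/w_i$ and $\beta=\sum_i\alpha_ip_i$. Expansion gives
$$x^T\Omega x=\sum_i\alpha_iw_i(x_i-\bar x)^2,\qquad\Omega_{ij}=(\alpha_i+\alpha_j-\beta)D_{ij}\quad(i\ne j).\tag{14}$$
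The equation $\Omega_{ii}=D_{ii}$ reads $(\alpha_i-1)(1-2p_i)=(1-\beta)p_i$. Suppose also that no $p_i$ equals $\frac12$. Then
$$\alpha_i=1+\frac{(1-\beta)p_i}{1-2p_i},\qquad(1-\beta)\Big(1+\sum_i\frac{p_i^2}{1-2p_i}\Big)=\tau.\tag{15}$$
The second identity follows by multiplying the first by $p_i$ and summing.

*Case 1: all $b_i>0$ and all $p_i<\frac12$.* By (15), all $\alpha_i>1$. Take $\Delta=\tau\operatorname{diag}(w)$, $E_1=B=0$ and $E_2=D-\Delta$. Then
$$x^TE_2x=(1-\tau)\min_c\sum_iw_i(x_i-c)^2 .$$
By (14), $0\preceq E_2\preceq\Omega$, so $(D,\Omega)$ splits. In this case the older condition (1) suffices.

*Case 2: some $p_i>\frac12$, say $p_L>\frac12$.* This includes the case $b_L<0$, in which $\det D>0$ forces $\tau<0$ and hence $p_L>1$.

Below, $j$ and $k$ range over $1,\dots,L-1$, so that $w_j>0$. Put
$$s=1+\sum_jw_j,\qquad r_j=\sum_{k\ne j}w_k,\qquad\psi(x)=\frac1{1-2\tau x},\qquad f(x)=x^2\psi(x).$$
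Then $p_L=1-\tau s$, so $\psi$ is positive on $[0,s]$. Also $D_{jL}=-w_jp_L$ and $D_{LL}=sp_L$.

The identity $s\psi(s)-x\psi(x)=(s-x)\psi(s)\psi(x)$ gives
$$\Phi:=f(s)-\sum_jf(w_j)=\psi(s)(s+\Theta),\qquad\Theta:=\sum_jw_j(s-w_j)\psi(w_j).\tag{16}$$
The large bracket in (15) equals $-\tau^2\Phi$, so $1-\beta=-1/(\tau\Phi)$. From (14)–(16) we obtain
$$\alpha_j=1-\frac{w_j\psi(w_j)}{\Phi},\qquad A_L=\frac{1+\tau\Theta}{p_L(s+\Theta)},\qquad g_j:=\frac{\Omega_{jL}}{D_{jL}}=1+\frac{(s-w_j)\psi(w_j)}{s+\Theta}.\tag{17}$$

For $j\neq k$ we have $K_{jk}D_{jk}=-\tau w_jw_k$, while $K_{jL}D_{jL}<0$. Thus (7) and $A_L\ge0$ say, respectively, that
$$1+4\tau w_jr_j\ge0\ \text{ for all } j,\qquad1+\tau\Theta\ge0.\tag{18}$$
Both hold automatically when $\tau>0$. When $\tau<0$ they hold by the hypotheses of b).

**Lemma 3.** Under (18), $\alpha_j\ge2r_j/(1+2r_j)$ for all $j$.

*Proof.* Write $w=w_j$ and $r=r_j$, so that $s=1+w+r$. By (17), we must show that $\Phi\ge w\psi(w)(1+2r)$. Since $f(x)/x$ is increasing, $f$ is superadditive. Hence
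$$\Phi\ge f(s)-f(w)-f(r)=\psi(s)\big[s+w(1+r)\psi(w)+r(1+w)\psi(r)\big].$$
Subtract $w\psi(w)(1+2r)$ from the right side and divide by $\psi(s)\psi(w)$. The result is
$$s(1+4\tau wr)+r\Big[(1+w)\frac{1-2\tau w}{1-2\tau r}-w\Big].$$
If $\tau>0$, the bracket is at least $1-2\tau w(1+w)\ge-2\tau ws$, so the whole expression is positive. If $\tau<0$, the bracket equals $\psi(r)[1+2\tau wr-2\tau w(1+w)]$, and both terms of the expression are nonnegative by (18). ∎

In particular, $A\succeq0$. Put $q=1-1/s$.

**Lemma 4.** Under (18), every $u\in\mathbb R^{L-1}$ satisfies
$$\sum_j\alpha_jw_ju_j^2\ \ge\ q\sum_jw_ju_j^2-\frac1s\Big(\sum_jw_ju_j\Big)^2.$$

*Proof.* If $w_j\le r_j$ for all $j$, then $2r_j\ge s-1$, and Lemma 3 gives $\alpha_j\ge q$ for all $j$.

Otherwise, say $w_1>r:=r_1$. For $j\ne1$ we have $r_j\ge w_1$, so $\alpha_j\ge2w_1/(1+2w_1)>q$. Put $u'=r^{-1}\sum_{j\ne1}w_ju_j$, so that $\sum_{j\ne1}w_ju_j^2\ge ru'^2$. The left side minus the right side is then at least
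$$w_1r\Big[\frac{2u_1^2}{1+2r}+\frac{2u'^2}{1+2w_1}-\frac{(u_1-u')^2}{s}\Big].$$
This is nonnegative by the Cauchy–Schwarz inequality, because $\frac{1+2r}2+\frac{1+2w_1}2=s$. ∎

We now exhibit the splitting. Let $e_L$ be the last unit vector, and take
$$E_1=\frac{De_Le_L^TD}{D_{LL}},\qquad\Delta_j=\frac{w_j}s,\qquad B_j=\frac{g_j-1}{\Delta_j},\qquad\Delta_L=B_L=0.$$
The last row and column of $D-E_1$ vanish. Its upper block is the inverse of the upper block of $D^{-1}$, and has entries $w_j\delta_{jk}-w_jw_k/s$. Hence $E_2=D-E_1-\Delta$ satisfies
$$x^TE_2x=q\sum_jw_jx_j^2-\frac1s\Big(\sum_jw_jx_j\Big)^2=q\min_c\sum_jw_j(x_j-c)^2\ge0 .$$
By (17) and (18), $B\succeq0$ and
$$\operatorname{tr}(BE_1)=p_L\sum_jw_j(g_j-1)=\frac{(1-\tau s)\Theta}{s+\Theta}\le1 .$$
This proves (3).

By the choice of $B$, we have $(I+\Delta B)De_L=\Omega e_L$. The quadratic form of $\Omega-(I+\Delta B)E_1(I+\Delta B)$ is therefore $\min_{x_L}x^T\Omega x$. For every $x_L$, use (14), $A_L\ge0$, and Lemma 4 with $u_j=x_j-\bar x$. They give $x^T\Omega x\ge x^TE_2x$, because the form of $E_2$ is unchanged by a common shift of the $x_j$. This proves (4).

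In both cases, Theorem 3 with $P=0$ gives (5). If some $b_i=0$ or some $p_i=\frac12$, increase that $\Lambda_i$ by a small $\varepsilon>0$. We are then in Case 1, or in Case 2 with $\tau>0$. Both (5) and $A\succeq0$ pass to the limit $\varepsilon\to0$.

The pair $(\Lambda,A)$ is stationary for $d=\operatorname{diag}D$, so (6) follows from (5) as in Corollary 1. If a minimizer for Problem 1 or 2 has $\Lambda\succ0$, then Property 1 gives $\Gamma=A(\Lambda)\succeq0$, and the same argument applies. Finally, if all $b_i>0$, then $K_{ij}D_{ij}<0$ for $i\ne j$, so (7) holds in case a). ∎

### B. Proof of Theorem 5

*Part a).* Take a stationary pair. Here $A=\Gamma$ is diagonal. We first check that $D=\Delta+uu^T$ for some diagonal $\Delta\succeq0$ and some vector $u$.

If $K_{12}K_{13}K_{23}<0$, then $D^{-1}$ is a positive diagonal matrix minus $vv^T$ for some $v$, and the Sherman–Morrison formula applies. If, say, $K_{12}=0$, take $u=De_3/\sqrt{D_{33}}$.

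Put $E_1=uu^T$, $E_2=0$, $a=u^TAu$ and $c_i=A_i\Delta_i$. Then
$$(DAu)_i=(a+c_i)u_i,\qquad(DAu)(DAu)^T\preceq a\,DAD,$$
$$\pi_i:=D_{ii}-(DAD)_{ii}=\Delta_i(1-c_i)+(1-a-2c_i)u_i^2\ge0 .$$

If $a\ge1$, take $B=A/a$ and $P=\operatorname{diag}(\pi)$. Then $u^TBu=1$ and $(I+\Delta B)u=DAu/a$, so (3) and (4) hold.

If $a<1$, put $\kappa=1-a$ and $z_i=(\kappa-c_i)^+u_i$. Put $B_i=(c_i-\kappa)^+/\Delta_i$, with $B_i=0$ when $\Delta_i=0$. Then $B\preceq A$, so $u^TBu<1$. Also $(I+\Delta B)u=DAu+z$, and the Cauchy–Schwarz inequality gives
$$(DAu+z)(DAu+z)^T\preceq DAD+zz^T/\kappa .$$
When $c_i<\kappa$, we have $A_iu_i^2\le1-\kappa<1-c_i$, and so
$$\kappa\pi_i-z_i^2=\Delta_i\big[\kappa(1-c_i)-c_iA_iu_i^2\big]\ge0 .$$
When $c_i\ge\kappa$, we have $z_i=0$. Thus $P=zz^T/\kappa+\operatorname{diag}(\pi_i-z_i^2/\kappa)$ is positive semidefinite, and $(D,DAD+P)$ splits.

In both cases Corollary 1 applies.

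*Parts b) and c).* We use the notation of Section VI-A. If all $b_i\ge0$, then $K_{ij}D_{ij}\le0$ for $i\ne j$, and (6) was proved there.

Otherwise, say $b_3<0$. The only positive off-diagonal product is
$$K_{12}D_{12}=-\tau w_1w_2=\frac{w_1w_2}{|b_3|^{-1}-1-w_1-w_2}.\tag{19}$$
Using $\tau w_j\psi(w_j)=(\psi(w_j)-1)/2$, we find
$$1+\tau\Theta=\tfrac12\big(\psi(w_1)+\psi(w_2)\big)\big(1-2K_{12}D_{12}\big).$$
If $K_{12}D_{12}\le\frac14$, both conditions in (18) hold, and (6) follows. The right side of (19) decreases as any $\Lambda_i$ increases, so $K_{12}D_{12}\le K_{12}\Sigma_{12}$. This proves b).

A minimizer with $\Lambda\succ0$ has $A(\Lambda)\succeq0$ by Property 1. By (17), this forces $1+\tau\Theta\ge0$, that is, $K_{12}D_{12}\le\frac12$. This proves c). ∎

## VII. Conclusion

We derived a lower bound on the sum rate by transporting an auxiliary Gaussian vector with conditional means. The bound settles the non-degraded case for every number of sources whose covariance is diagonal minus rank one. For three sources it gives the sum rate outside the two cases listed after Theorem 5. The bound also holds for noisy observations, but we have verified the splitting condition only for direct ones. Those two cases, and the rate region away from its sum-rate face, are not resolved here.
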